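# Congested transport beyond measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brasco and Petrache proved that Beckmann's problem is equivalent to the Lagrangian model of congested transport when the datum is a measure in $\dot W^{-1,p}$. We prove that the two values agree for every datum, and we identify the convex costs for which this holds: they are those with $H(t+1)\le C(1+H(t))$. For power costs in dimension at least three, we prove that an optimal plan exists for every infinite series of unit dipoles in $\dot W^{-1,p}$. For generic data no optimal plan exists. Existence can fail even when the optimal flow is almost Lipschitz.

## 1. Setting and results

Let $\Omega\subset\mathbb R^N$ be a bounded connected open set with Lipschitz boundary. Let $1<p<\infty$ and $q=p/(p-1)$. Fields on $\Omega$ are extended by zero and divergences are taken in $\mathbb R^N$. Thus $-\operatorname{div}V=T$ includes the Neumann condition.

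A *plan* is a positive Borel measure $Q$ on the nonconstant Lipschitz curves $\gamma:[0,1]\to\overline\Omega$ such that $\int\operatorname{length}(\gamma)\,dQ<\infty$. It is automatically σ-finite. Its traffic intensity $i_Q$ and its flow $v_Q$ are defined by
$$\int f\,di_Q=\iint_0^1f(\gamma)|\gamma'|\,dt\,dQ,\qquad \int F\cdot dv_Q=\iint_0^1F(\gamma)\cdot\gamma'\,dt\,dQ .$$
The plan is *admissible* for a distribution $T$ if $i_Q\ll dx$ and
$$\int\big[\varphi(\gamma(1))-\varphi(\gamma(0))\big]\,dQ=\langle T,\varphi\rangle\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^N).$$
In that case $-\operatorname{div}v_Q=T$ and $|v_Q|\le i_Q$. A finite plan can be admissible only if $T$ is a measure. So σ-finite plans must be allowed, as observed in [BP, Appendix A.4].

A *cost* is a Carathéodory function $H:\Omega\times[0,\infty)\to[0,\infty)$ that is nondecreasing in $t$. Put
$$\mathcal B(T)=\inf\Big\{\int_\Omega H(x,|V|):V\in L^1(\Omega;\mathbb R^N),\ -\operatorname{div}V=T\Big\},$$
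$$\mathcal M(T)=\inf\Big\{\int_\Omega H(x,i_Q):Q\text{ admissible for }T\Big\}.$$
Clearly $\mathcal B\le\mathcal M$.

A cost is *standard* if it is strictly convex in $t$ and $\lambda(t^p-1)\le H\le\lambda^{-1}(t^p+1)$ for some $\lambda>0$. Suppose $H$ is standard and $T\in\dot W^{-1,p}:=(W^{1,q}(\Omega)/\mathbb R)^*$. By [BP, Proposition 2.7 and Theorem 3.1], $\mathcal B(T)$ has a unique minimizer $V_T$, and
$$\mathcal B(T)=\mathcal K(T):=\max_{u\in W^{1,q}(\Omega)}\ \langle T,u\rangle-\int_\Omega H^*(x,|\nabla u|).$$
For $H=t^p/p$ we have $V_T=A(\nabla u)$, where $u$ is the maximizer and $A(\xi)=|\xi|^{q-2}\xi$. Conversely, by convexity, each field $A(\nabla u)$ with $u\in W^{1,q}(\Omega)$ is the minimizer for its own divergence.

An $L^1$ field is *normal* if its divergence is a finite measure. We call $V\in L^1$ *σ-normal* if $V=\sum_n\theta_nV$ a.e., where the $\theta_n\ge0$ are measurable and each $\theta_nV$ is normal.

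### Previous results

The Lagrangian model is due to Carlier, Jimenez and Santambrogio [CJS]. It was related to Beckmann's problem for regular data in [BCS].

The main theorem of Brasco and Petrache [BP] gives $\mathcal M=\mathcal B$, with attainment, for standard costs and for *measures* $T\in\dot W^{-1,p}$. Santambrogio [Sa] treats arbitrary monotone costs, again for measures. Both rest on the following fact ([Sm, Theorem C], in the form proved in [Sa, Section 1]).

> **(S)** If $W\in L^1(\Omega;\mathbb R^N)$ is normal, there is a finite plan $Q$, admissible for $-\operatorname{div}W$, with $i_Q\le|W|$.

For data that are not measures, the linear cost has been studied in [BBD] and, in the language of Lipschitz-free spaces, in [APS]. Appendix A.4 of [BP] exhibits a discontinuous acyclic field that is not a superposition of curves without cancellation. General flat or metric 1-currents are now known to decompose into curve *fragments* or curves with jumps [Sc, AM2, BCTVW, AB]. These decompositions do not give plans, because particles jump across the gaps without generating traffic.

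In particular, these results do not provide optimal congested plans for the data that motivate [BP]. These are the *dipole series*
$$\sum_{i=1}^\infty(\delta_{a_i}-\delta_{b_i}),\qquad\sum_i|a_i-b_i|<\infty,\tag{1}$$
which describe topological singularities [Po, PR]. When $p<N/(N-1)$, such a series can lie in $\dot W^{-1,p}$ and have its dipoles dense in $\Omega$.

### New results

**Theorem A (equivalence for all data).** Consider the condition
$$H(x,t+1)\le C\,H(x,t)+a(x)\quad\text{for all }x,t,\text{ with some }C>0,\ a\in L^1(\Omega).\tag{E}$$

1. If the cost $H$ satisfies (E), then $\mathcal M(T)=\mathcal B(T)$ for every $T$.
2. If a convex cost $H=H(t)$ violates (E), there is $T$ with $\mathcal B(T)<\infty=\mathcal M(T)$.
3. Let $H$ be standard and let $T\in\dot W^{-1,p}$ be arbitrary. Then $\mathcal M(T)=\mathcal B(T)=\mathcal K(T)$. Every minimizing sequence of plans satisfies $v_{Q_n}\to V_T$ and $i_{Q_n}\to|V_T|$ in $L^p$. The optimal plans are exactly those with $v_Q=V_T$ and $i_Q=|V_T|$. One exists if and only if $V_T$ is σ-normal.

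For example, equivalence always holds for $H=e^t$, but it can fail for $H=\exp(t^{1+\varepsilon})$. By (S), no such threshold exists for measure data.

**Theorem B (existence).** Let $H=t^p/p$ and $T\in\dot W^{-1,p}$. If $N\ge3$ and $T$ is a dipole series (1), then $\mathcal M(T)$ is attained. The same holds for $N=2$ if, in addition, $T\in\dot W^{-1,r}$ for some $r>p$.

More generally, let $N\ge2$ and write $V_T=A(\nabla u)$. Then $\mathcal M(T)$ is attained if almost every point has an open neighbourhood $U\subset\Omega$ in which one of the following holds:

- (a) $T$ is a measure;
- (b) $\nabla u\in BV(U)$;
- (c) $T$ coincides with a dipole series and, if $N=2$ and $p<2$, also $V_T\in L^r(U)$ for some $r>p$.

**Theorem C (generic non-existence).** Let $H=t^p/p$ and $N\ge2$.

1. The set of $T\in\dot W^{-1,p}$ that have an optimal plan is meagre.
2. For $1\le s<2$, the set of $u\in W^{s,q}(\Omega)$ such that $-\operatorname{div}A(\nabla u)$ has an optimal plan is meagre.
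3. Let $\omega$ be a modulus of continuity with $\omega(t)/t\to\infty$ as $t\to0$, and let $\varepsilon>0$. There is a datum $T$ with no optimal plan such that $|V_T-e_1|<\varepsilon$ and $|V_T(x)-V_T(y)|\le\omega(|x-y|)$ in $\Omega$.

The ranges in parts 2 and 3 are sharp. By Theorem B, an optimal plan exists whenever $u\in W^{2,q}$ or $V_T$ is Lipschitz.

I do not know whether the extra integrability in the planar case of Theorem B can be removed.

## 2. Proof of Theorem A

We use the following consequence of (S), obtained by summing the plans.

> **(S′)** If $V=\sum_nW_n$ with each $W_n$ normal and $\sum_n|W_n|\in L^1$, there is a plan $Q$, admissible for $-\operatorname{div}V$, with $i_Q\le\sum_n|W_n|$.

### Part 1

Let $V\in L^1$ satisfy $-\operatorname{div}V=T$ and $\int H(x,|V|)<\infty$. By (E), $H(x,|V|+c)$ is integrable for every $c\ge0$.

Fix $\delta>0$. For $m\ge0$ choose measurable, countably valued fields $V^m$ with $|V-V^m|\le\delta2^{-m-2}$. Expanding $V=V^0+\sum_{m\ge1}(V^m-V^{m-1})$ gives vectors $z_k$ and measurable sets $E_k\subset\Omega$ with
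$$V=\sum_kz_k1_{E_k},\qquad\sum_k|z_k|1_{E_k}\le|V|+\delta .$$

Put $P_{k,0}=\emptyset$. For $j\ge1$, let $P_{k,j}\subset\Omega$ be a finite union of cubes approximating $E_k$, chosen as follows. Enumerate the pairs $(k,j)$ with $j\ge1$ by $n=1,2,\dots$. Write $c_n=2|z_k|$ and $D_n=P_{k,j}\triangle E_k$. We make $|D_n|$ so small that
$$(1+c_n)|D_n|\le2^{-n},\qquad\int_{D_n}H(x,|V|+\delta+c_1+\dots+c_n)\le\delta2^{-n}.$$

The fields $W_{k,j}=z_k(1_{P_{k,j}}-1_{P_{k,j-1}})$ are in $BV(\mathbb R^N)$, hence normal. They satisfy
$$\sum_{k,j}|W_{k,j}|\le g:=|V|+\delta+\sum_nc_n1_{D_n}\in L^1(\Omega),\qquad\sum_{k,j}W_{k,j}=V.$$
Almost every $x$ lies in only finitely many $D_n$. Using (S′), and considering at each $x$ the last such index, we get
$$\mathcal M(T)\le\int H(x,g)\le\int H(x,|V|+\delta)+\delta .$$
Let $\delta\to0$ by dominated convergence, and then take the infimum over $V$. ∎

### Part 2

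For every $c>0$ we have $\sup_{t>0}H(t+c)/(1+H(t))=\infty$, since otherwise iteration would give (E).

Let $J$ be the projection of $\Omega$ on the first axis. List the rational subintervals of $J$ as $(I_n)$, so that each occurs for infinitely many even $n$ and infinitely many odd $n$. Inductively choose disjoint, nowhere dense compact sets $C_n\subset I_n$ of positive measure. Choose $t_n>0$ with
$$H(t_n+1/n)\ge\max\{2^n,|C_n|^{-1}\}\,(1+H(t_n)),$$
and then $E_n\subset C_n$ with $|E_n|=1/H(t_n+1/n)$.

The function $v=\sum_n(-1)^nt_n1_{E_n}$ takes both signs, on sets of positive measure, in every subinterval $I\subset J$. Moreover
$$\int_JH(|v|)<\infty,\qquad\int_IH(|v|+c)=\infty\quad\text{for all such }I\text{ and all }c>0.\tag{2}$$
Since $H$ is convex and nonconstant, $v\in L^1$. Put $V=v(x_1)e_1$ on $\Omega$ and $T=-\operatorname{div}V$. Then $\mathcal B(T)<\infty$.

Let $Q$ be admissible for $T$, and define
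$$f_+(t)=Q\{\gamma_1(0)<t<\gamma_1(1)\},\qquad f_-(t)=Q\{\gamma_1(1)<t<\gamma_1(0)\}.$$
These functions are integrable. By Fatou's lemma they are lower semicontinuous.

Let $\Omega_t=\Omega\cap\{x_1=t\}$ and $m(t)=\mathcal H^{N-1}(\Omega_t)$. The function $m$ is bounded, and locally bounded away from zero in $J$. Testing admissibility with functions of $x_1$ gives $f_+-f_-=vm$ a.e. A curve crosses every hyperplane that separates its endpoints, so for a.e. $t$
$$\int_{\Omega_t}i_Q\,d\mathcal H^{N-1}\ge f_++f_-=|v|m+2\min\{f_+,f_-\}.$$

The open sets $\{f_+>0\}$ and $\{f_->0\}$ are both dense in $J$. Hence there are an interval $I$ and $c>0$ such that, for a.e. $t\in I$, we have $m(t)\ge c$ and the mean of $i_Q$ over $\Omega_t$ is at least $|v(t)|+c$. By Jensen's inequality and (2),
$$\int_\Omega H(i_Q)\ge c\int_IH(|v|+c)=\infty.\qquad∎$$

### Part 3

Standard costs satisfy (E), so the three values agree.

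Write $V=V_T$, $V_n=v_{Q_n}$ and $F(x,z)=H(x,|z|)$. The function $F$ is strictly convex in $z$. Both $V_n$ and $(V_n+V)/2$ are competitors for $\mathcal B(T)$. Therefore the nonnegative functions
$$H(x,i_{Q_n})-F(x,V_n),\qquad F(x,V_n)+F(x,V)-2F\big(x,\tfrac{V_n+V}2\big)$$
tend to $0$ in $L^1$. Every subsequence has a further subsequence along which they tend to $0$ a.e.

As a function of $V_n$, the second expression is continuous, positive away from $V$, and nondecreasing along rays from $V$. So $V_n\to V$ a.e. It follows that $H(x,i_{Q_n})\to H(x,|V|)$ a.e., and hence $i_{Q_n}\to|V|$ a.e.

By Scheffé's lemma, $H(x,i_{Q_n})$ converges in $L^1$. So the functions $|V_n|^p\le i_{Q_n}^p$ are equi-integrable, and Vitali's theorem gives both convergences in $L^p$. Applying this to constant sequences gives the description of optimal plans.

If $V$ is σ-normal, (S′) gives an admissible plan with $i_Q\le|V|$, which is optimal. Conversely, write an optimal plan as a sum of finite plans $Q^k$. The fields $v_{Q^k}$ are normal, their sum is $V$, and $\sum_k|v_{Q^k}|\le|V|$. Equality in the triangle inequality forces $v_{Q^k}=\theta_kV$ with $\theta_k\ge0$. ∎

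## 3. Proof of Theorem B

Write $V=V_T=A(\nabla u)$. The first two assertions follow from case (c). Indeed, if $T\in\dot W^{-1,r}$ with $r>p$, then $\operatorname{div}A(\nabla u)=\operatorname{div}F$ for some $F\in L^r$. The Gehring–Meyers higher integrability theorem [G, Chapter 6] then gives $V\in L^{p+\varepsilon}_{\rm loc}(\Omega)$ for some $\varepsilon>0$.

By Theorem A, we must show that $V$ is σ-normal. Take a smooth partition of unity on the union of the neighbourhoods $U$, which has full measure. It then suffices to show that $\zeta V$ is σ-normal for each $\zeta\in C_c^\infty(U;[0,1])$.

In case (a), $\zeta V$ is normal. In case (b), take a smooth partition of unity $(\eta_k)$ on $(0,\infty)$ with compact supports. The maps $\xi\mapsto\eta_k(|\xi|)A(\xi)$ are Lipschitz. So the fields $\eta_k(|\nabla u|)\zeta V$ are in $BV$, and they sum to $\zeta V$.

From now on assume (c). Let $\mathrm{Lip}_c(U)$ denote the Lipschitz functions on $\mathbb R^N$ with compact support in $U$. By mollification,
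$$\int V\cdot\nabla\varphi=\sum_i[\varphi(a_i)-\varphi(b_i)]\qquad\text{for all }\varphi\in\mathrm{Lip}_c(U).\tag{3}$$

The strategy is to enclose the region where the energy concentrates in balls whose boundaries carry finite total flux, and to show that what remains is normal. Both steps use the fact that the fluxes of $V$ are integers. Fields with integer fluxes are studied in [PR, Pe, Ca], where the role of the exponent $N'=N/(N-1)$ appears.

### 3.1. A criterion for normality

**Lemma 1.** Let $\chi_n\in\mathrm{Lip}_c(U)$, with $0\le\chi_n\le1$, decrease to $\chi$. Suppose that
$$\sup_n\int|V||\nabla\chi_n|<\infty,\qquad\int_{\{\chi>0\}}|V|^{N'}<\infty .$$
Then $\chi V$ is normal.

*Proof.* For $0<t<1$ put
$$W_{n,t}=V1_{\{\chi_n>t\}},\qquad\sigma_{n,t}=V\cdot\frac{\nabla\chi_n}{|\nabla\chi_n|}\ \mathcal H^{N-1}\llcorner\{\chi_n=t\},$$
$$D_{n,t}=\sum_i\big(1_{\{\chi_n(a_i)>t\}}\delta_{a_i}-1_{\{\chi_n(b_i)>t\}}\delta_{b_i}\big).$$
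By the coarea formula, $\int_0^1\|\sigma_{n,t}\|\,dt\le\int|V||\nabla\chi_n|$. Also $\sum_i|\chi_n(a_i)-\chi_n(b_i)|<\infty$. Hence, for a.e. $t$, only finitely many pairs have exactly one point in $\{\chi_n>t\}$. For such $t$, $D_{n,t}$ is a dipole series plus finitely many terms $\pm\delta_x$.

Test (3) with $\varphi\int_0^{\chi_n}\eta(t)\,dt$, where $\eta$ is continuous and $\varphi$ runs through a countable $C^1$-dense family. This gives, for a.e. $t$,
$$\operatorname{div}W_{n,t}=\sigma_{n,t}-D_{n,t}.$$

Let $B_\varepsilon=B(0,\varepsilon)$. Since $\|1_{B(a,\varepsilon)}-1_{B(b,\varepsilon)}\|_1\le C\varepsilon^{N-1}|a-b|$, the convolution $D_{n,t}*1_{B_\varepsilon}$ is an integer-valued $L^1$ function. Therefore $f_n=\operatorname{div}(W_{n,t}*1_{B_\varepsilon})$ satisfies
$$\int\operatorname{dist}(f_n,\mathbb Z)\le|B_\varepsilon|\,\|\sigma_{n,t}\|.$$
Putting the derivative on $1_{B_\varepsilon}$ gives, for every field $W$ and every $s\ge1$,
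$$\|\operatorname{div}(W*1_{B_\varepsilon})\|_s\le C\varepsilon^{N-1}\|W\|_s.\tag{4}$$

For a.e. $t$, $W_{n,t}\to W_t:=V1_{\{\chi>t\}}$ in $L^1$. By (4), $f_n\to f:=\operatorname{div}(W_t*1_{B_\varepsilon})$ in $L^1$. Every real $y$ satisfies $|y|\le\operatorname{dist}(y,\mathbb Z)+2|y|^{N'}$. Using (4) with $s=N'$, we obtain
$$\frac{\|f\|_1}{|B_\varepsilon|}\le\liminf_n\|\sigma_{n,t}\|+C\int_{\{\chi>0\}}|V|^{N'}.$$
Letting $\varepsilon\to0$ shows that the right side bounds the total variation of $\operatorname{div}W_t$. By Fatou's lemma, the right side is integrable in $t$. Since $\chi V=\int_0^1W_t\,dt$, the lemma follows. ∎

If $p\ge N'$, Lemma 1 with $\chi_n=\zeta$ finishes the proof. So assume $p<N'$, that is, $q>N\ge2$. Then $u$ is continuous and differentiable almost everywhere. Define a finite measure on $\mathbb R^N$ by
$$\mu=1_U|\nabla u|^q\,dx=1_U|V|^p\,dx .$$

### 3.2. A comparison estimate that is linear in the energy

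**Lemma 2.** Let $B\Subset U$ be a ball, and let $h\in u+W_0^{1,q}(B)$ be $q$-harmonic. Then
$$\sup_B|u-h|\le2\mu(B).$$

*Proof.* Let $\varphi\in\mathrm{Lip}_c(U)$. Testing (3) with $\int_0^\varphi\eta(t)\,dt$ shows that the push-forward $\varphi_\#(V\cdot\nabla\varphi\,dx)$ has density
$$\sum_i\big(1_{\{t<\varphi(a_i)\}}-1_{\{t<\varphi(b_i)\}}\big)\in L^1(\mathbb R;\mathbb Z).$$

Let $w=u-h$, extended by zero. It is a continuous function in $W^{1,q}(\mathbb R^N)$. By Lipschitz approximation [EG, §6.6.3] and a cutoff, there are $\varphi_k\in\mathrm{Lip}_c(U)$ with $\varphi_k\to w$ in $W^{1,q}$ and $|\{\varphi_k\ne w\}|\to0$. The corresponding push-forwards differ in total variation by at most
$$\int_{\{\varphi_k\neq w\}}|V|(|\nabla\varphi_k|+|\nabla w|)\longrightarrow0 .$$
Hence $w_\#(V\cdot\nabla w\,dx)=n(t)\,dt$ for some Borel function $n\in L^1(\mathbb R;\mathbb Z)$.

Testing the equation of $h$ with $\int_0^w\eta(t)\,dt$ gives $w_\#(A(\nabla h)\cdot\nabla w\,dx)=0$. Therefore
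$$n(t)\,dt=w_\#(g\,dx),\qquad g=1_B\,\big(A(\nabla u)-A(\nabla h)\big)\cdot\nabla w .$$
Here $g\ge0$, and $g>0$ wherever $\nabla w\ne0$. So $n\ge0$, and $\nabla w=0$ a.e. on $w^{-1}(Z)$, where $Z=\{n=0\}$.

Let $\Phi(t)=\int_0^t1_Z$. By the chain rule $\nabla\Phi(w)=0$ a.e., so $\Phi(w)\equiv0$. Thus $Z$ meets the interval $w(\mathbb R^N)$ in a null set. Because $n$ is integer-valued, $n\ge1$ a.e. on that interval. Since $\|\nabla h\|_{L^q(B)}\le\|\nabla u\|_{L^q(B)}$, we conclude that
$$\sup|w|\le\int n\,dt=\int_BV\cdot\nabla w\le2\|V\|_{L^p(B)}\|\nabla u\|_{L^q(B)}=2\mu(B).\qquad∎$$

### 3.3. A pointwise gradient bound

Let $K=\operatorname{spt}\zeta$ and $d_k(x)=2^k\mu(B(x,2^{-k}))$.

**Lemma 3.** There is a constant $C$ such that, for a.e. $x\in K$,
$$|\nabla u(x)|\le C\Big(1+\sum_{k\ge0}d_k(x)\Big).$$

*Proof.* We use the standard excess iteration, as in [DM], with Lemma 2 as the comparison estimate. All balls are centred at $x$. Put
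$$e(f,r)=r^{-1}\min_{\pi\text{ affine}}\ \sup_{B_r}|f-\pi| .$$

*Step 1. There is $\tau=\tau(N,q)$, a negative power of $2$, such that $e(h,\tau r)\le\frac12e(h,r)$ for every bounded $q$-harmonic function $h$ on $B_r$.*

Let $\pi$ be the minimizing affine function. Put $z=\nabla\pi$, $v=h-\pi$ and $e=e(h,r)$; we may assume $e>0$. Let $\eta\in C_c^\infty(B_r;[0,1])$ equal $1$ on $B_{r/2}$, with $|\nabla\eta|\le C/r$.

Test $\operatorname{div}(A(\nabla h)-A(z))=0$ with $\eta^qv$, and use the standard inequalities
$$(A(z+\xi)-A(z))\cdot\xi\ge c(|z|+|\xi|)^{q-2}|\xi|^2,\qquad|A(z+\xi)-A(z)|\le C(|z|+|\xi|)^{q-2}|\xi| .$$
With $y=\eta|\nabla v|$ and $b=(\eta|z|+y)^{q-2}$, we get $\int by^2\le C_1e\int by$. Absorbing the region where $y>2C_1e$ gives
$$\int by^2\le C(|z|+e)^{q-2}e^2r^N .$$
On $B_{r/2}\cap\{|\nabla v|>e\}$ we have $b\ge(|z|+e)^{q-2}$. Hence
$$\int_{B_{r/2}}|\nabla h-z|^2\le Ce^2r^N.$$

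By [DM, Theorem 3.1], there are $C$ and $\beta>0$, depending only on $N$ and $q$, with the following property. For any concentric balls $B'_\rho\subset B'_R$ in the domain of $h$, the $L^1$ mean oscillation of $\nabla h$ on $B'_\rho$ is at most $C(\rho/R)^\beta$ times that on $B'_R$. Campanato's criterion now gives, for $\tau\le1/8$,
$$e(h,\tau r)\le\operatorname{osc}_{B_{\tau r}}\nabla h\le C\tau^\beta e.$$
Choosing $\tau$ small proves the claim.

*Step 2. Iteration.* Fix a negative power of two $r_0<\operatorname{dist}(K,\partial U)$. Put $r_k=\tau^kr_0$ and $e_k=e(u,r_k)$. Step 1 and Lemma 2 give
$$e_{k+1}\le\tfrac12e_k+C\mu(B_{r_k})/r_k .$$
Summing, $\sum_ke_k\le2e_0+C\sum_kd_k(x)$.

The slopes $z_k$ of the minimizing affine functions satisfy $|z_{k+1}-z_k|\le e_{k+1}+e_k/\tau$. Also $|z_0|+e_0\le C\|u\|_\infty/r_0$. If $u$ is differentiable at $x$, then $z_k\to\nabla u(x)$, and the bound follows. ∎

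For $L>0$ let
$$G_L=\{x\in\mathbb R^N:\ \mu(B(x,r))\le Lr\text{ for all }r>0\}.$$

**Lemma 4.** For $L>0$ and $s\ge1$, there is $C$ such that every ball $B$ of radius $R$ satisfies
$$\int_{B\cap K\cap G_L}|\nabla u|^s\le CR^N\log^s(2+1/R).$$

*Proof.* We may assume that $B$ meets $G_L$, so that $\mu(2B)\le3LR$. On $G_L$ we have $d_k\le L$ for all $k$. At most $C\log(2+1/R)$ indices $k\ge0$ satisfy $2^{-k}>R$. For the other indices, Fubini's theorem gives
$$\int_{B\cap G_L}d_k^s\le L^{s-1}\int_Bd_k\le CL^{s-1}2^{-k(N-1)}\mu(2B)\le CL^sR^N\Big(\frac{2^{-k}}R\Big)^{N-1}.$$
Now apply Lemma 3 and Minkowski's inequality. ∎

### 3.4. Cutoffs with finite flux

Fix an integer $m\ge1$. For $x\notin G_m$ let
$$R(x)=\sup\{r:\mu(B(x,r))>mr\}\le\mu(\mathbb R^N)/m .$$
Then $\mu(B(x,R(x)))\ge mR(x)$, while $\mu(B(x,r))\le mr$ for $r>R(x)$. By the $5r$-covering lemma, there are disjoint balls $B_i=B(x_i,R_i)$, with $R_i=R(x_i)$, such that the balls $5B_i$ cover $\mathbb R^N\setminus G_m$. They satisfy
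$$\sum_iR_i\le\mu(\mathbb R^N)/m.\tag{5}$$

**Good spheres.** Put $L=140m$. If $y\in6B_i\setminus G_L$, there is $r>0$ with
$$Lr<\mu(B(y,r))\le m(r+6R_i).$$
Thus $r<R_i$ and $B(y,r)\subset7B_i$. By the covering lemma again, $6B_i\setminus G_L$ is covered by balls whose diameters sum to at most $10\mu(7B_i)/L\le R_i/2$.

Hence there is a Borel set $S_i\subset(5R_i,6R_i)$ with $|S_i|\ge R_i/2$ such that $\partial B(x_i,\rho)\subset G_L$ for all $\rho\in S_i$. Define
$$\psi_i(x)=\frac{|S_i\cap(0,|x-x_i|)|}{|S_i|}.$$
This Lipschitz function vanishes on $5B_i$ and equals $1$ outside $6B_i$. It satisfies $|\nabla\psi_i|\le2R_i^{-1}1_{6B_i\cap G_L}$ a.e. Lemma 4 with $s=q-1$ gives
$$\int_K|V||\nabla\psi_i|\le C_mR_i^{N-1}\log^{q-1}(2+1/R_i).\tag{6}$$

**Summability.** For $N\ge3$, the right side of (6) is summable by (5).

For $N=2$ we have $V\in L^r(U)$, and we may take $p<r<2p$. Hölder's inequality gives
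$$mR_i\le\mu(B_i)\le C\Big(\int_{B_i\cap U}|V|^r\Big)^{p/r}R_i^{2-2p/r}.$$
So $\sum_iR_i^{2-r/p}\le C\int_U|V|^r<\infty$. Since $2-r/p<1$, the right side of (6) is again summable.

**Conclusion.** The functions $\chi_{m,n}=\zeta\prod_{i\le n}\psi_i$ lie in $\mathrm{Lip}_c(U)$ and satisfy
$$\sup_n\int|V||\nabla\chi_{m,n}|<\infty.$$
As $n\to\infty$ they decrease to a function $\chi_m$ that vanishes outside $K\cap G_m$. By (5), $\chi_m=\zeta$ outside a set of measure at most $Cm^{-N}$.

Put $\kappa_0=0$ and $\kappa_m=\max\{\chi_1,\dots,\chi_m\}$. Then $\kappa_m$ is the decreasing limit of $\max_{j\le m}\chi_{j,n}$, and these functions satisfy the flux bound of Lemma 1. Moreover $\{\kappa_m>0\}\subset K\cap G_m$, and $|V|^{N'}$ is integrable on this set by Lemma 4. So $\kappa_mV$ is normal by Lemma 1.

Finally, $\kappa_m\uparrow\zeta$ a.e. Therefore
$$\zeta V=\sum_{m\ge1}(\kappa_m-\kappa_{m-1})V$$
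is σ-normal. This proves Theorem B. ∎

## 4. Proof of Theorem C

For $V\in L^1(\Omega;\mathbb R^N)$ define
$$\mathcal D(V)=\inf_{\varphi\in C_c^\infty(\Omega)}\Big\{\|\varphi\|_\infty+\int_\Omega\big(|V|-V\cdot\nabla\varphi\big)_+\Big\}.$$
The use of small test functions with large directional derivative is borrowed from the "width functions" of differentiability theory [AM1].

The functional $\mathcal D$ is an infimum of continuous functions, so it is upper semicontinuous on $L^1$. If $0\le\theta\le1$ and $\theta V$ is normal, then for every $\varphi$
$$\int\theta|V|\le\|\operatorname{div}(\theta V)\|\,\|\varphi\|_\infty+\int\big(|V|-V\cdot\nabla\varphi\big)_+ .$$
So $\mathcal D(V)=0$ forces $\theta V=0$. By Theorem A,
$$V_T\ne0\ \text{ and }\ \mathcal D(V_T)=0\quad\Longrightarrow\quad T\text{ has no optimal plan.}\tag{7}$$

**Proposition 5.** Let $N\ge2$. Let $X$ be a Banach space that is continuously embedded in $W^{1,q}(\Omega)$ and contains $C^\infty(\overline\Omega)$ as a dense subspace. Assume that every sequence in $C_c^\infty(\Omega)$ which is bounded in $C^2$ and tends to $0$ in $C^1$ also tends to $0$ in $X$. Then
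$$\{u\in X:\mathcal D(A(\nabla u))=0\}$$
is a dense $G_\delta$ set.

*Proof.* The map $u\mapsto A(\nabla u)$ is continuous from $X$ to $L^1$. So the sets $\{u:\mathcal D(A(\nabla u))<3\varepsilon\}$ are open. By Baire's theorem, it suffices to approximate each $u\in C^\infty(\overline\Omega)$ from within each of them.

Since $N\ge2$, the flow-box theorem gives, near each point where $\nabla u\ne0$, a smooth function $\psi$ with
$$\nabla\psi\ne0,\qquad\nabla\psi\cdot\nabla u=0.$$
By Vitali's covering theorem, there are finitely many disjoint closed balls in $\Omega\cap\{\nabla u\ne0\}$ with two properties. Such a $\psi$ is defined near their union. The union $O$ of their interiors satisfies $\int_{\Omega\setminus O}|A(\nabla u)|<\varepsilon$.

Take $\chi\in C_c^\infty(\Omega;[0,1])$ with $\{\chi>0\}=O$. For $M,\lambda>0$ set
$$g_\lambda=\chi\cos(\lambda\psi),\qquad u_\lambda=u+M\lambda^{-2}g_\lambda,\qquad\varphi_\lambda=\varepsilon g_\lambda .$$
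For fixed $M$, the assumption on $X$ gives $u_\lambda\to u$ in $X$ as $\lambda\to\infty$. Because $\nabla u\cdot\nabla\psi=0$,
$$\nabla u_\lambda\cdot\nabla\varphi_\lambda=\varepsilon\cos(\lambda\psi)\,\nabla u\cdot\nabla\chi+\varepsilon M\chi^2|\nabla\psi|^2\sin^2(\lambda\psi)+o(1),$$
uniformly on $O$.

For large $\lambda$, $|\nabla u_\lambda|$ lies on $O$ between two positive constants independent of $M$. Outside $O$ we have $\nabla u_\lambda=\nabla u$ and $\nabla\varphi_\lambda=0$. Using $\varphi_\lambda$ in the definition of $\mathcal D$, we get for large $\lambda$
$$\mathcal D(A(\nabla u_\lambda))\le2\varepsilon+C\int_O\big(C-\varepsilon M\chi^2|\nabla\psi|^2\sin^2(\lambda\psi)\big)_+dx,$$
with $C$ independent of $M$.

Since $\nabla\psi\ne0$, the Riemann–Lebesgue lemma shows that the last integral converges, as $\lambda\to\infty$, to
$$\frac1{2\pi}\int_O\int_0^{2\pi}\big(C-\varepsilon M\chi^2|\nabla\psi|^2\sin^2t\big)_+dt\,dx .$$
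This tends to $0$ as $M\to\infty$, by dominated convergence. Choose first $M$ and then $\lambda$ large. ∎

**Part 2.** For $1\le s<2$, the space $X=W^{s,q}(\Omega)$ satisfies the hypotheses of Proposition 5, by interpolation. The constant functions are nowhere dense in $X$. Now apply (7).

**Part 1.** The map $T\mapsto V_T$ is continuous into $L^p$. To see this, recall that $\|V_T\|_p=\|T\|$ by [BP, Corollary 3.2]. If $T_n\to T$, then
$$\|V_{T_n}\|_p\to\|V_T\|_p,\qquad\|V_{T_n}+V_T\|_p\ge\|T_n+T\|\to2\|V_T\|_p,$$
and uniform convexity gives $V_{T_n}\to V_T$.

Hence $\{T:\mathcal D(V_T)=0\}$ is a $G_\delta$ set. The map $u\mapsto-\operatorname{div}A(\nabla u)$ sends $W^{1,q}(\Omega)$ continuously onto $\dot W^{-1,p}$, so this set is dense by Proposition 5. Apply (7) to its nonzero elements.

**Part 3.** Let $X$ be the closure of $C^\infty(\overline\Omega)$ in $C^{1,\omega}(\overline\Omega)$. Suppose $f_n\in C_c^\infty(\Omega)$ is bounded in $C^2$ and tends to $0$ in $C^1$. The $\omega$-seminorm of $\nabla f_n$ is then at most
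$$\sup_{t>0}\frac{\min\{Ct,\,2\|\nabla f_n\|_\infty\}}{\omega(t)},$$
which tends to $0$. So Proposition 5 gives functions $u$ arbitrarily close to $x_1$ in $X$ with $\mathcal D(A(\nabla u))=0$. Since $A$ is Lipschitz near $e_1$, the field $A(\nabla u)$ has the stated properties, and (7) applies. ∎

**Remark (the hypotheses on dipoles are needed).** Every $T\in\dot W^{-1,p}$ belongs to the Arens–Eells space of $\mathbb R^N$. It can therefore be written as $\sum_i m_i(\delta_{a_i}-\delta_{b_i})$ with real $m_i\ge0$ and $\sum_i m_i|a_i-b_i|<\infty$ [W, Chapter 3]. By Theorem C, the dipole statement of Theorem B fails for real weights.

It also fails for $N=1$. If $E\subset(0,1)$ is a Cantor set of positive measure, then $-(1_E)'$ is a dipole series with optimal flow $1_E$. This flow is not σ-normal, because a $BV$ function of one variable that vanishes on a dense open set vanishes almost everywhere.
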